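\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm,tikz}
\usepackage[a4paper,margin=25mm]{geometry}
\usepackage[hidelinks]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\problem}{\textnormal{\textsc{Planar Degree Realization}}}
\title{\bfseries Planar degree realization:\\ a short proof of NP-completeness}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
Hakimi asked for a description of the degree sequences of simple planar graphs.
Zhang and Tian recently showed that recognizing them is strongly NP-complete,
already at length $n$, minimum degree at least three and sum $6n-12$. We prove
their theorem by a direct reduction from \textsc{3-Partition}. Take the degrees of
an iterated Kleetope, add the bin capacities in the first layer and the item sizes
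in the second, and append some fours. A single edge count, applied layer by layer,
recovers a packing from any planar realization. The full statement is retained:
all outputs have $3$-connected realizations, and the positive ones have stacked
realizations. For $m$ bins of capacity $B$ the list has $O(mB^{\log_2 3})$ entries.
\end{abstract}

\section{Introduction}
Which lists of integers are the degrees of a simple planar graph? The question goes
back to Hakimi~\cite[Appendix~IV, Problem~35]{bm}. Its decision version, \problem,
takes nonnegative integers $d_1,\dots,d_n$, listed one by one, and asks for a simple
planar graph on $n$ vertices whose $i$th vertex has degree $d_i$. The answer can
depend on the arithmetic of a few entries. With exponents for multiplicities, we
shall see that
\begin{equation}\label{eq:example}
 (192^4,\ 109^2,\ 96^2,\ 54,\ 52^5,\ 48^6,\ 24^{36},\ 12^{108},\ 6^{324},\
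 4^{26},\ 3^{972})
\end{equation}
has no planar realization, because items of sizes $6,4,4,4,4,4$ do not fit into two
bins of capacity $13$. Changing the pair $54,52$ to $53,53$ makes the list realizable.

Bowen~\cite{bowen} and Schmeichel and Hakimi~\cite{sh} obtained necessary conditions
by bounding partial sums of the degrees. Bar-Noy et al.~\cite{bn} showed that graphic
lists of small enough sum have planar realizations. Zhang and
Tian~\cite[Theorem~1.1]{zt} determined the complexity of the general problem. We give
a simpler proof of their theorem.

\begin{theorem}[Zhang and Tian]\label{th:hard}
\problem\ is strongly NP-complete, and remains so on lists of length $n\ge4$ with all
entries at least three and sum $6n-12$. The reduction can be chosen so that each list
it produces is realized by a simple $3$-connected graph, and each such list with a
planar realization is realized by a stacked triangulation.
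\end{theorem}

The proof in~\cite[Section~4]{zt}, the only earlier one we know, passes through a
realization problem with prescribed edges. To eliminate those edges it splits them
into matchings and gives each edge a marker. It then identifies the endpoints one bit
at a time, using layers of face insertions that skip selected faces. The resulting
bound on the length of the list is a power of $mB$ with exponent about $83$, where $m$
is the number of bins and $B$ their capacity.

Our reduction has no intermediate problem, and needs no prescribed edges, markers,
skipped faces or bit tests. Insert a vertex in every face of a triangulation, and then
do so again. Whichever triangulation we began with, each vertex of the second layer has
exactly one neighbour in the first, and each vertex of the first has three in the
second. This is already an assignment of items to bins. Further layers multiply all
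these degrees by a power of two, which leaves the low binary digits free to hold the
sizes and capacities. The output is the explicit list~\eqref{eq:list}.

Several ingredients come from Zhang and Tian. They also start from
\textsc{3-Partition}, and they represent a number by a chain of degree-four vertices
along an edge~\cite[Section~4.1]{zt} (see also~\cite[Section~4.3]{zt2}). The case $t=0$
of our Lemma~\ref{lem:cut} is essentially the case of~\cite[Lemma~4.2]{zt} with no
skipped faces. Closest to our argument is the proof of~\cite[Theorem~A.2]{zt}, which
deduces a result on appended twos from the hardness theorem. It uses a tight planar
cut, with one full layer underneath to exclude one surplus unit of degree. The new
point here is that logarithmically many full layers protect whole item sizes in this
way, and that the first two layers then encode the packing by themselves. No result
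of~\cite{zt,zt2} is assumed below.

\section{Encoding a packing in the low digits of degrees}\label{sec:encoding}
A \emph{triangulation} is a simple graph on $N\ge4$ vertices, drawn on the sphere so
that all faces are triangles. It has $2N-4$ faces and minimum degree at least three.
A simple plane graph on $N\ge4$ vertices has at most $3N-6$ edges, with equality exactly
for triangulations. To \emph{stack} a vertex in a face is to place it there with edges
to the three corners, and the \emph{stacked} triangulations are those that arise from
$K_4$ by repeating this operation. The \emph{Kleetope} $K(T)$ of a triangulation $T$ is
obtained by stacking one vertex in each face of $T$~\cite{gr}. Every old degree doubles.
The new vertices are cubic and pairwise nonadjacent, and each face of $K(T)$ has exactly
one new corner.

\subsection{Bins and items in an iterated Kleetope}
An instance of \textsc{3-Partition} consists of positive integers $m$, $B$ and
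$w_1,\dots,w_{3m}$ with $B/4<w_j<B/2$ and $\sum_j w_j=mB$. It asks for a
\emph{packing}, an assignment of the $3m$ items to $m$ bins in which the sizes $w_j$ in
each bin add up to $B$. The bounds on the sizes force three items into each bin.
Deciding whether a packing exists is NP-complete even when the numbers are written in
unary~\cite[Problem~SP15]{gj}.

Let $k$ be the least integer with $2^{k-2}>B$, so $k\ge3$. Fix a stacked triangulation
$T_0$ on $\max\{4,m\}$ vertices. It has at least $m$ faces. For $1\le i\le k$ put
$T_i=K(T_{i-1})$. Write $V_i$ for the vertex set of $T_i$ and
$L_i=V_i\setminus V_{i-1}$ for the $i$th \emph{layer}. Then $|L_i|=2|V_{i-1}|-4$, and in
particular $|L_1|\ge m$ and $|L_2|=3|L_1|$.

Call $m$ vertices of $L_1$ the \emph{bins} and $3m$ vertices $x_1,\dots,x_{3m}$ of $L_2$
the \emph{items}. Set $r_v=B$ at each bin, $r_v=w_j$ at $v=x_j$, and $r_v=0$ at all
other vertices of $V_k$. The reduction outputs
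\begin{equation}\label{eq:list}
 d=\Bigl(\bigl(\deg_{T_k}(v)+r_v\bigr)_{v\in V_k},\ 4^{mB}\Bigr).
\end{equation}
This list has $n=|V_k|+mB$ entries, all at least three. Since $\sum_v r_v=2mB$, their
sum is $6|V_k|-12+2mB+4mB=6n-12$. By the choice of $k$,
\begin{equation}\label{eq:digits}
 d_v=3\cdot2^{k-i}+r_v,\qquad 0\le r_v<2^{k-i}\qquad(v\in L_i,\ 1\le i\le k).
\end{equation}
For $m=2$, $B=13$ and sizes $6,4,4,4,4,4$ we have $T_0=K_4$ and $k=6$, and $d$ is the
list~\eqref{eq:example}.

\begin{figure}[htbp]\centering
\begin{tikzpicture}[line join=round,
  old/.style={circle,fill=black,inner sep=1.5pt},
  itm/.style={circle,draw=black,fill=white,inner sep=2pt},
  bn/.style={rectangle,draw=black,fill=white,inner sep=2.8pt}]
\begin{scope}
 \coordinate (p) at (-2,0); \coordinate (q) at (2,0); \coordinate (s) at (0,3.2);
 \coordinate (b) at (0,1.1);
 \coordinate (x1) at (0,.4); \coordinate (x2) at (.68,1.43);
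 \coordinate (x3) at (-.68,1.43);
 \draw (p)--(q)--(s)--cycle (p)--(b)--(q) (b)--(s);
 \draw (p)--(x1)--(q) (q)--(x2)--(s) (s)--(x3)--(p);
 \draw[line width=1.5pt] (b)--(x1) (b)--(x2) (b)--(x3);
 \foreach \a in {p,q,s} {\node[old] at (\a){};}
 \foreach \a in {x1,x2,x3} {\node[itm] at (\a){};}
 \node[bn] at (b){};
\end{scope}
\begin{scope}[xshift=4.2cm]
 \coordinate (b) at (0,3.2); \coordinate (x) at (0,0); \coordinate (c) at (5,1.6);
 \draw (b)--(c)--(x) (c)--(.7,1.6);
 \foreach \a in {.7,1.4,2.1,2.9} {
   \draw (b)--(\a,1.6)--(x); \node[old] at (\a,1.6){};}
 \draw[line width=1.5pt] (b)--(x);
 \node[old] at (c){};
 \node[bn,label=left:{$b$}] at (b){};
 \node[itm,label=left:{$x_j$}] at (x){};
 \node[font=\small] at (3.15,1.83){$z_j$};
\end{scope}
\end{tikzpicture}
\caption{On the left, a face of $T_0$ after two layers, with a bin (square) and its
three items (open circles). On the right, the face of $T_{k-1}$ containing $z_j$, after
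$w_j=3$ further vertices have been stacked along the edge $bx_j$.}\label{fig:bin}
\end{figure}

\begin{lemma}\label{lem:forward}
If a packing exists, then $d$ is realized by a stacked triangulation.
\end{lemma}
\begin{proof}
The neighbourhoods of the vertices of $L_1$ partition $L_2$ into triples. All vertices
of $L_2$ have the same degree in $T_k$, so we may permute their names to make each item
$x_j$ adjacent to the bin $b$ in which it is packed. Choose a face $bx_jz_j$ of $T_k$ on
this edge. Since $k\ge3$, its corner in $L_k$ is $z_j$, which is therefore cubic. The
vertices $z_j$ are distinct, because the neighbours of each form a triangle and no two
items are adjacent.

For each $j$ stack $w_j$ vertices, the first in $bx_jz_j$ and each later one in the
newly created face on $bx_j$ (Figure~\ref{fig:bin}). Every step adds one to the degrees
of $b$ and $x_j$, turns one cubic vertex into a vertex of degree four, and creates one
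cubic vertex. In total $x_j$ gains $w_j$, each bin gains $B$, the number of threes is
unchanged and $mB$ fours appear.
\end{proof}

\subsection{Removing the threes and fours}
For the converse we use the equality case of a degree-sum bound of the kind studied
in~\cite{bowen,sh}.

\begin{lemma}\label{lem:cut}
Let $X$ be a set of $N\ge4$ vertices in a triangulation $G$. Suppose that the vertices
outside $X$ have degrees $(4^t,3^{2N-4})$ for some $t\ge0$. Then $G[X]$ is a
triangulation, and there is a multigraph $M$ on $X$ with $t$ edges, each a copy of an
edge of $G[X]$, such that
\begin{equation}\label{eq:split}
 \deg_G(v)=2\deg_{G[X]}(v)+\deg_M(v)\qquad(v\in X).
\end{equation}
If $t=0$, then $G=K(G[X])$.
\end{lemma}
\begin{proof}
The order of $G$ is $p=3N-4+t$. Suppose $e$ edges have both ends in $X$ and $c$ edges
cross from $X$ to its complement. Summing the degrees in $X$ gives
\[
 2e+c=(6p-12)-4t-3(2N-4)=2(3N-6)+(2p-4).
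\]
By planarity $e\le3N-6$. A face has two crossing edges if it has corners on both sides
of the cut, and none otherwise. Every edge lies on two faces, so $c$ is the number of
faces of the first kind, and $c\le2p-4$. Both bounds must be attained. Thus $G[X]$ is a
triangulation and every face of $G$ has one or two corners in $X$.

The number of edges with no end in $X$ is $(3p-6)-e-c=t$. Such an edge $yz$ lies on two
faces $yzu$ and $yzv$, with distinct $u,v\in X$. These two faces lie in a single face of
$G[X]$. That face is a triangle with $u$ and $v$ among its corners, so $uv$ is an edge.
Form $M$ by taking one copy of $uv$ for each such $yz$. Then $\deg_M(v)$ counts the
faces of $G$ whose only corner in $X$ is $v$. Every other face at $v$ contains exactly
one edge of $G[X]$ at $v$, and each such edge lies on two of them. Counting the faces at
$v$ gives~\eqref{eq:split}.

If $t=0$, no edge joins two vertices outside $X$. Each of these $2N-4$ cubic vertices is
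therefore adjacent to the three corners of the face of $G[X]$ in which it lies. By
planarity no face holds two of them, so each of the $2N-4$ faces holds one.
\end{proof}

\subsection{Recovering the packing}
\begin{lemma}\label{lem:backward}
If $d$ has a planar realization, then a packing exists.
\end{lemma}
\begin{proof}
Let $G$ be a plane realization, with its vertices named by the positions of $d$. The
degree sum makes it a triangulation. Put $G_i=G[V_i]$. The vertices outside $V_{k-1}$
are the $mB$ fours and the $2|V_{k-1}|-4$ cubic vertices of $L_k$. Hence
Lemma~\ref{lem:cut} applies with $X=V_{k-1}$ and gives a multigraph $M$ with $mB$ edges.
We show for $i=k-1,\dots,0$ that $G_i$ is a triangulation and
\begin{equation}\label{eq:descent}
 d_v=2^{k-i}\deg_{G_i}(v)+\deg_M(v)\qquad(v\in V_i).
\end{equation}
The lemma gives this for $i=k-1$. Suppose it holds for some $i\ge1$, and let $v\in L_i$.
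By~\eqref{eq:digits} we have $d_v<4\cdot2^{k-i}$, so $\deg_{G_i}(v)<4$. Since $G_i$ has
minimum degree at least three, comparing~\eqref{eq:digits} with~\eqref{eq:descent} gives
\[
 \deg_{G_i}(v)=3,\qquad \deg_M(v)=r_v\qquad(v\in L_i).
\]
Now Lemma~\ref{lem:cut} applies to $G_i$ with $X=V_{i-1}$ and $t=0$. It shows that
$G_{i-1}$ is a triangulation and $G_i=K(G_{i-1})$. Passing to $G_{i-1}$ halves the
degrees on $V_{i-1}$, which proves~\eqref{eq:descent} for $i-1$.

As $k\ge3$, the descent includes the steps $i=2$ and $i=1$. Thus in $M$ the item $x_j$
has degree $w_j$ and each bin has degree $B$. These degrees account for all $2mB$ edge
ends of $M$, so every other vertex is isolated in $M$. In particular each edge of $M$ is
a copy of an edge of $G_2=K(K(G_0))$. In this graph $L_1$ and $L_2$ are independent, so
each edge of $M$ joins an item to a bin. Moreover an item has only one neighbour in
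$L_1$, because it is stacked in a face of $G_1=K(G_0)$. All $w_j$ edges of $M$ at $x_j$
therefore lead to the same bin. Put the item in that bin. The sizes in each bin then add
up to its degree in $M$, which is $B$.
\end{proof}

\subsection{The size and connectivity of the output}
\begin{proof}[Proof of Theorem~\ref{th:hard}]
The problem is in NP, since a realization is a certificate and planarity can be tested
in polynomial time~\cite{ht}. By Lemmas~\ref{lem:forward} and~\ref{lem:backward}, the
list~\eqref{eq:list} has a planar realization exactly when a packing exists, and then it
has a stacked one. Send strings that do not encode an instance to the
list~\eqref{eq:example}, which comes from an instance with no packing.

We have $|V_i|-2=3(|V_{i-1}|-2)$ and $2^k\le8B$. Hence
\[
 n=3^k(|V_0|-2)+2+mB=O\bigl(mB^{\log_2 3}\bigr).
\]
The entries sum to $6n-12$, so $d$ can be written in unary in time polynomial in the
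length of the unary instance. The problem is therefore strongly NP-hard on the stated
class of lists.

It remains to realize $d$ by a simple $3$-connected graph whether or not a packing
exists. Form $mB$ pairs, each consisting of a bin and an item, so that every bin occurs
$B$ times and $x_j$ occurs $w_j$ times. Pairs may repeat. Start from $T_k$ and subdivide
one fixed edge of $T_0$ once for each pair in turn, joining the new vertex to both
members of the pair. The subdivided path contains no bin or item, so the resulting graph
is simple, and its degrees are $d$.

The stacked triangulation $T_k$ is $3$-connected. Suppose one step turns a $3$-connected
graph $H$ into $H'$ by placing a vertex $z$ on an edge $f$, and let $S$ be a set of at
most two vertices of $H'$. If $z\in S$, then $H'-S$ is connected because $H-f$ is
$2$-connected. If $z\notin S$, the paths of the connected graph $H-S$ survive in $H'-S$,
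passing through $z$ in place of $f$, and $z$ keeps at least two of its four neighbours.
So $H'$ is $3$-connected, and by induction so is the final graph.
\end{proof}

A stacking order certifies a stacked realization. The same reduction thus shows that
recognizing the degree lists of stacked triangulations (planar $3$-trees) is
NP-complete, as in~\cite[Corollary~A.1]{zt}.

\section{Lists without cubic entries}
The cut in Lemma~\ref{lem:cut} is tight because there are as many cubic vertices outside
$X$ as there are faces in a triangulation on $X$. Both our reduction and that
of~\cite{zt} depend on a large supply of threes.

\paragraph{Question.}
Is \problem\ still NP-complete at sum $6n-12$ when all entries are at least four, or at
least five?

\end{document}
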